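\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Short Proofs for Information Design\\ in Congestion Games with Unknown Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal observes the random demand of a single-commodity network with affine costs and sends a public signal to the users. The aim is to minimize the expected cost of the resulting Wardrop equilibrium. Griesbach, Hoefer, Klimm, and Koglin proved that this problem has a fully polynomial-time approximation scheme (FPTAS) when the demand takes two values. They also proved that full information revelation is always optimal exactly on series-parallel networks. We give short proofs of both theorems. First, we obtain the FPTAS by rounding one number per signal up to a power of $1+\eps$ and solving a linear program. The argument needs no information about supports or breakpoints of equilibria, and it works for any number of demand values, given as part of the input. Second, we derive the series-parallel characterization from a max-min formula for parallel composition, Jensen's inequality, and one Braess instance.
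\end{abstract}

\section{Introduction}
\label{sec:intro}

Drivers choose their routes without knowing how many others are on the road. A mobility service can measure this number, and what it announces changes the equilibrium that forms. Griesbach, Hoefer, Klimm, and Koglin~\cite{GHKK24} model the situation as a non-atomic congestion game with random demand, and ask for the public signaling scheme of least expected total cost.

Their analysis studies the equilibrium cost as a function on the simplex of beliefs. We work instead with a function of one variable, the travel time $L(r)$ in equilibrium when the demand is known to be $r$. The following example shows how $L$ determines the cost of a scheme.

\begin{example}
Take two parallel edges with costs $x$ and $x+\frac12$, so that $L(r)=\min\{r,\frac r2+\frac14\}$. Let the demand be $\frac14$ or $1$ with equal probability. The expected volume of traffic is $\frac58$. Someone who is on the road assigns probability $\frac45$ to the high demand, and thus expects a demand of $\frac{17}{20}$. Since costs are affine, uninformed drivers behave as if this value were certain. The expected total cost is $\frac58L(\frac{17}{20})=\frac{27}{64}$. If the demand is announced, the cost is $\frac18L(\frac14)+\frac12L(1)=\frac{26}{64}$. The gain is an instance of Jensen's inequality for the concave function $L$.
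\hfill$\blacksquare$
\end{example}

\paragraph{Contribution.}
Sec.~\ref{sec:prelim} recalls the model. In Sec.~\ref{sec:structure} we express the cost of a scheme through $L$ (Lemma~\ref{lem:virtual}). We also show, by the Cauchy--Schwarz inequality, that $L(r)$ is non-decreasing and $L(r)/r$ is non-increasing (Lemma~\ref{lem:growth}).

In Sec.~\ref{sec:fptas} we deduce the FPTAS (Theorem~\ref{thm:fptas}). Its two-state case is \cite[Theorem~1]{GHKK24}. The proof in~\cite{GHKK24} inverts a Laplacian system to show that the cost is piecewise linear in the belief, and then shows that it is monotone. It reduces to two signals by Carath\'eodory's theorem, estimates chords between sample points, and separates the breakpoints from the prior by Cramer's rule and Hadamard's inequality. Here Lemma~\ref{lem:growth} and a single rounding step replace all of this, and the restriction to two states disappears. We know of no other proof of the two-state theorem, and of no earlier FPTAS for more states.

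In Sec.~\ref{sec:full} we prove the series-parallel characterization \cite[Theorem~2]{GHKK24} as Theorem~\ref{thm:full}. The earlier proof compares the solutions of linear systems for all supports, including infeasible ones, by an exchange argument. We replace this by one formula for $L$. The third theorem of~\cite{GHKK24}, an exact linear program for prescribed supports, is neither used nor reproved.

No result of~\cite{GHKK24} is assumed. We cite the classical facts that equilibria solve a convex program and that convex quadratic programs are solvable in polynomial time. The ``only if'' part of Theorem~\ref{thm:full} also uses the forbidden-subgraph description of series-parallel networks, for which~\cite{GHKK24} appeals to Duffin~\cite{Duffin65}.

\paragraph{Related Work.}
The virtual demand in Lemma~\ref{lem:virtual} is due to Griesbach et al., who use it within the proof of their monotonicity lemma~\cite[Lemma~2]{GHKK24}. What we add is to discretize this quantity in place of the belief. The outline of Theorem~\ref{thm:full}, with concavity in one direction and an embedded Braess graph in the other, is also theirs. It appears already in their work on uncertain offsets~\cite{GHKK22}. For uncertain offsets, Bhaskar et al.~\cite{BCKS16} showed that approximating the optimal scheme within any factor below $4/3$ is $\mathsf{NP}$-hard.

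Both inequalities of Lemma~\ref{lem:growth} are known. Hall~\cite{Hall78} proved that $L$ is monotone. Englert, Franke, and Olbrich~\cite{EFO10} proved the growth bound, more generally for polynomial costs. We give a direct proof by the usual device of comparing two variational inequalities, cf.\ Dafermos and Nagurney~\cite{DN84}. Cominetti, Dose, and Scarsini~\cite{CDS24} study $L$ in detail. Milchtaich~\cite{Milchtaich06} analyzed equilibrium costs on series-parallel networks in order to characterize Braess's paradox, and Chen, Diao, and Hu~\cite{CDH16} treated directed networks.

Lemma~\ref{lem:virtual} makes our problem one of persuasion about a posterior mean, as in Gentzkow and Kamenica~\cite{GK16}. Merging signals that carry the same label, and optimizing over the labeled schemes by a linear program, is the standard revelation argument of Bayesian persuasion~\cite{KG11,DX16}.

\section{Preliminaries}
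\label{sec:prelim}

\paragraph{Signaling.}
We use the model of~\cite{GHKK24}. Each state $\theta$ in a finite set $\Theta$ has a prior probability $\mu^*_\theta$ and a demand $d_\theta\in(0,1]$. The largest demand is $1$ and the smallest is denoted by $d_{\min}$. A \emph{signaling scheme} consists of a finite set $\Sigma$ of signals and joint probabilities $\phi_{\theta,\sigma}\ge0$ with $\sum_{\sigma\in\Sigma}\phi_{\theta,\sigma}=\mu^*_\theta$ for all $\theta$. Signal $\sigma$ is \emph{issued} if $\phi_\sigma=\sum_\theta\phi_{\theta,\sigma}$ is positive. It then induces the belief $\mu_\sigma=(\phi_{\theta,\sigma}/\phi_\sigma)_{\theta\in\Theta}$. Sums over $\sigma$ below range over issued signals. \emph{Full information revelation} is the scheme whose signal is the state itself.

\paragraph{Network Congestion Games.}
A network is a directed graph $G=(V,E)$, possibly with parallel edges, with terminals $s\neq t$ and at least one $s$-$t$-path. Paths are directed and simple. Edge $e$ has the cost function $c_e(x)=a_ex+b_e$ with $a_e>0$ and $b_e\ge0$. Let $\calX$ be the set of probability distributions over $s$-$t$-paths. For $x\in\calX$, the \emph{load} $x_e$ is the probability of using $e$. Under a belief $\mu$, edge $e$ costs
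\[
c_e(x_e\mid\mu)=\sum_{\theta}\mu_\theta\,d_\theta\,c_e(d_\theta x_e).
\]
We call $x$ a \emph{Wardrop equilibrium for $\mu$} if it uses only shortest paths for these costs. Its total cost $C(\mu)=\sum_e x_ec_e(x_e\mid\mu)$ is the common length of these paths. The principal minimizes $C(\phi)=\sum_\sigma\phi_\sigma C(\mu_\sigma)$.

Likewise, $x\in\calX$ is an \emph{equilibrium for the known demand $r\ge0$} if it uses only shortest paths for the costs $c_e(rx_e)$. We write $L(r)$ for the length of these paths. In particular, $L(0)$ is the $s$-$t$-distance in the empty network. Put
\[
\ip xy=\sum_e a_ex_ey_e,\qquad \|x\|^2=\ip xx,\qquad b(x)=\sum_e b_ex_e .
\]
For $r>0$, the equilibria are the minimizers of $\frac r2\|x\|^2+b(x)$ over $\calX$~\cite{BMW56}. Hence they exist, their loads are unique, and $L$ is well defined. Averaging path lengths shows that an equilibrium $x$ for $r\ge0$ satisfies
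\begin{equation}
\label{eq:vi}
L(r)\le r\ip xy+b(y)\quad\text{for all }y\in\calX,\qquad\text{with equality for }y=x.
\end{equation}

For algorithmic statements, all data are rational and encoded in binary. A rational convex quadratic function, and in particular a linear one, can be minimized exactly over a rational polyhedron in polynomial time~\cite{KTK80}. Thus $L(r)$ is computable in polynomial time for rational $r>0$. Indeed, minimize $\frac r2\|x\|^2+b(x)$ over the non-negative edge flows of value one. The minimizer carries no flow around a cycle, so it is the load vector of an equilibrium, and \eqref{eq:vi} gives $L(r)$.

\section{Structural Properties}
\label{sec:structure}

For an issued signal $\sigma$ of a scheme $\phi$, define its \emph{volume} $m_\sigma$ and its \emph{virtual demand} $r_\sigma$ by
\[
m_\sigma=\sum_\theta\phi_{\theta,\sigma}d_\theta,
\qquad
r_\sigma=\sum_\theta\frac{\phi_{\theta,\sigma}d_\theta}{m_\sigma}\,d_\theta .
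\]
As $r_\sigma$ is a weighted average of the demands, it lies in $[d_{\min},1]$.

\begin{lemma}
\label{lem:virtual}
Every signaling scheme $\phi$ satisfies $C(\phi)=\sum_\sigma m_\sigma L(r_\sigma)$.
\end{lemma}

\begin{proof}
For every edge, $\phi_\sigma\,c_e(x_e\mid\mu_\sigma)=\sum_\theta\phi_{\theta,\sigma}d_\theta(a_ed_\theta x_e+b_e)=m_\sigma\,c_e(r_\sigma x_e)$. So the belief $\mu_\sigma$ and the known demand $r_\sigma$ have the same equilibria, and $\phi_\sigma C(\mu_\sigma)=m_\sigma L(r_\sigma)$.
\end{proof}

The next lemma bounds the effect of rounding a virtual demand upwards.

\begin{lemma}
\label{lem:growth}
If $0\le r\le q$, then $L(r)\le L(q)$ and $rL(q)\le qL(r)$.
\end{lemma}

\begin{proof}
Assume $r<q$, and let $x$ and $y$ be equilibria for $r$ and $q$. Put $\Delta=L(q)-L(r)$ and $w=qy-rx$. Apply \eqref{eq:vi} to both equilibria with the test vector $y$, and then with the test vector $x$. In each difference the terms in $b$ cancel, and we get
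\[
\ip wy\le\Delta\le\ip wx .
\]
Hence $(q-r)\Delta\ge q\ip wy-r\ip wx=\|w\|^2$, which shows $\Delta\ge0$. By the Cauchy--Schwarz inequality,
\[
\Delta^2\le\|w\|^2\|x\|^2\le(q-r)\,\Delta\,\|x\|^2 ,
\]
so $\Delta\le(q-r)\|x\|^2$. Since $r\|x\|^2=L(r)-b(x)\le L(r)$, we obtain $r\Delta\le(q-r)L(r)$. This is the second claim.
\end{proof}

\section{FPTAS for Any Number of States}
\label{sec:fptas}

The algorithm has one signal for each point $q$ of a geometric grid. This signal promises that the virtual demand is at most $q$, and it is charged $L(q)$ per unit of volume. Both the promise and the charge are linear in the scheme.

\begin{theorem}
\label{thm:fptas}
Given a single-commodity network with affine costs, any number of states with their demands and prior, and $\eps\in(0,1]$, a signaling scheme of cost at most $1+\eps$ times the optimum can be computed in time polynomial in the input size and $1/\eps$.
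\end{theorem}

\begin{proof}
Replacing $\eps$ by $1/\lceil1/\eps\rceil$, we may assume that $1/\eps$ is an integer. Let $Q$ be the set of integer powers of $1+\eps$ in $[d_{\min},1]$. The algorithm computes $L(q)$ for all $q\in Q$ and returns an optimal solution $\psi$ of the linear program
\begin{equation}
\label{eq:lp}
\begin{aligned}
\text{Min.}\quad&\sum_{q\in Q}L(q)\sum_\theta\psi_{\theta,q}\,d_\theta\\
\text{s.t.}\quad&\sum_\theta\psi_{\theta,q}\,d_\theta\,(d_\theta-q)\le0&&\text{for all }q\in Q,\\
&\sum_{q\in Q}\psi_{\theta,q}=\mu^*_\theta&&\text{for all }\theta\in\Theta,\\
&\psi\ge0 .
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Approximation Ratio.}
A feasible $\psi$ is a scheme with signal set $Q$, and the first constraint says that $r_q\le q$ for each issued signal $q$. By Lemma~\ref{lem:virtual} and the monotonicity of $L$, its cost $C(\psi)$ is at most its objective value.

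Conversely, let $\phi$ be any scheme. Round each $r_\sigma$ up to the nearest point $q(\sigma)\in Q$, so that $r_\sigma\le q(\sigma)\le(1+\eps)r_\sigma$. Merge the signals that are rounded to the same point, that is, put $\psi_{\theta,q}=\sum_{\sigma:\,q(\sigma)=q}\phi_{\theta,\sigma}$. This is feasible for \eqref{eq:lp}, because the left side of the first constraint equals $\sum_{\sigma:\,q(\sigma)=q}m_\sigma(r_\sigma-q)\le0$. By Lemmas~\ref{lem:growth} and~\ref{lem:virtual}, its objective value is
\[
\sum_\sigma m_\sigma L(q(\sigma))\le(1+\eps)\sum_\sigma m_\sigma L(r_\sigma)=(1+\eps)\,C(\phi).
\]
So the returned scheme costs at most $(1+\eps)C(\phi)$, for every $\phi$.

\medskip\noindent\textbf{Running Time.}
Since $(1+\eps)^{1/\eps}\ge2$, we have $|Q|\le1+\eps^{-1}\log_2(1/d_{\min})$. Each grid point has $O(|Q|\log(2/\eps))$ bits. Hence the values $L(q)$ are computed in polynomial time, and \eqref{eq:lp} has polynomial size.
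\end{proof}

\begin{remark}
The two-state algorithm of~\cite{GHKK24} issues at most two signals. Our output can likewise be reduced to $|\Theta|$ signals. Multiply the column of each issued signal $q$ by a variable $\lambda_q\ge0$. This keeps the virtual demands, so the cost is linear in $\lambda$. The result is a scheme if $\sum_q\lambda_q\psi_{\theta,q}=\mu^*_\theta$ for all $\theta$. An optimal basic solution of this linear program has at most $|\Theta|$ non-zero entries and is no worse than $\lambda=(1,\dots,1)$.
\end{remark}

\section{Full Information Revelation}
\label{sec:full}

A network is \emph{series-parallel} if it is a single edge $(s,t)$, or if it arises from two disjoint series-parallel networks $G_1,G_2$ by one of two operations. The \emph{serial composition} identifies the sink of $G_1$ with the source of $G_2$. The \emph{parallel composition} identifies the two sources and the two sinks.

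Vertices and edges that lie on no $s$-$t$-path have no effect on the game, so any characterization must disregard them. In this section we assume that they have been deleted.

\begin{lemma}
\label{lem:concave}
If $G$ is series-parallel, then $L$ is concave on $[0,\infty)$.
\end{lemma}

\begin{proof}
For a single edge, $L$ is affine. Otherwise $G$ is composed of $G_1$ and $G_2$, whose functions $L_1$ and $L_2$ are concave by induction. An equilibrium of $G$ induces an equilibrium in each part. For a serial composition this gives $L=L_1+L_2$. For a parallel composition we claim that
\begin{equation}
\label{eq:maxmin}
L(r)=\max_{\substack{r_1,r_2\ge0\\ r_1+r_2=r}}\ \min\{L_1(r_1),L_2(r_2)\}.
\end{equation}
Let the equilibrium send the amount $r_i^*$ through $G_i$. A shortest path in $G_i$ then has length $L_i(r_i^*)$, so $L(r)=\min_iL_i(r_i^*)$. Any other split has $r_i<r_i^*$ for some $i$. This part carries flow in the equilibrium, and hence $L_i(r_i)\le L_i(r_i^*)=L(r)$ by Lemma~\ref{lem:growth}. This proves \eqref{eq:maxmin}.

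The minimum in \eqref{eq:maxmin} is concave in $(r_1,r_2)$. Taking convex combinations of the maximizing splits for two demands therefore shows that $L$ is concave.
\end{proof}

For the converse direction we need the directed form of Duffin's theorem. It is a statement about graphs only.

\begin{proposition}[{Chen, Diao, and Hu~\cite{CDH16}; see also \cite[Sec.~3.1]{CDW26}}]
\label{prop:braess}
Suppose that every vertex and edge of $G$ lies on an $s$-$t$-path and that $G$ is not series-parallel. Then $G$ contains an $s$-$t$-path $P$ through four distinct vertices $s',u,v,t'$ in this order, together with an $s'$-$v$-path and a $u$-$t'$-path that are vertex-disjoint and meet $P$ only in their ends. Here $s'=s$ and $t'=t$ are allowed.
\end{proposition}

\begin{theorem}
\label{thm:full}
Full information revelation is optimal on a single-commodity network $G$ for all affine costs, demands, and priors if and only if $G$ is series-parallel.
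\end{theorem}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,thick,dot/.style={circle,fill,inner sep=1.8pt}]
\node[dot,label=left:$s$] (s) at (-4,0) {};
\node[dot,label=above:$s'$] (a) at (-2,0) {};
\node[dot,label=above:$u$] (u) at (0,1.2) {};
\node[dot,label=below:$v$] (v) at (0,-1.2) {};
\node[dot,label=above:$t'$] (b) at (2,0) {};
\node[dot,label=right:$t$] (t) at (4,0) {};
\draw[->,dashed] (s) -- (a);
\draw[->,dashed] (b) -- (t);
\draw[->] (a) -- node[above left] {$5x$} (u);
\draw[->] (a) -- node[below left] {$x+1$} (v);
\draw[->] (u) -- node[right] {$x$} (v);
\draw[->] (u) -- node[above right] {$x+1$} (b);
\draw[->] (v) -- node[below right] {$5x$} (b);
\end{tikzpicture}
\caption{The subgraph $H$ in the proof of Theorem~\ref{thm:full}. Each arrow is a path. The dashed paths have $k\ge0$ edges in total, each of cost $x$.}
\label{fig:braess}
\end{figure}

\begin{proof}
Let $G$ be series-parallel. By Lemmas~\ref{lem:virtual} and~\ref{lem:concave} and Jensen's inequality, every scheme satisfies
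\[
C(\phi)=\sum_\sigma m_\sigma L(r_\sigma)\ \ge\ \sum_\sigma\sum_\theta\phi_{\theta,\sigma}d_\theta L(d_\theta)=\sum_\theta\mu^*_\theta d_\theta L(d_\theta).
\]
The right side is the cost of full information revelation.

Now suppose that $G$ is not series-parallel, and let $H$ be the union of the three paths from Proposition~\ref{prop:braess}. Assign costs as in Fig.~\ref{fig:braess}, dividing the function on each solid arrow evenly among the edges of that path. Give each edge outside $H$ the cost $x+k+4$. All slopes are positive. There are exactly three $s$-$t$-paths in $H$, namely $P$ and two outer paths. Put $\ell(r)=(k+3)r+1$.
\begin{itemize}
\item For $r\in[\frac12,1]$, split the demand evenly between the outer paths. They have length $\ell(r)$, while $P$ has length $(k+5)r\ge\ell(r)$.
\item For $r=\frac16$, send the whole demand along $P$. All three paths then have length $\frac{k+11}6=\ell(\frac16)+\frac13$.
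\end{itemize}
In both cases the used paths have length at most $k+4$, so no path with an edge outside $H$ is shorter. Thus both flows are equilibria in $G$. It follows that $L=\ell$ on $[\frac12,1]$ and $L(\frac16)=\ell(\frac16)+\frac13$.

Let the demand be $\frac16$ or $1$ with equal probability. The scheme with a single signal has volume $\frac7{12}$ and virtual demand $\frac{37}{42}\ge\frac12$. Since $\ell$ is affine, its cost is
\[
\tfrac7{12}\,\ell(\tfrac{37}{42})=\tfrac1{12}\,\ell(\tfrac16)+\tfrac12\,\ell(1).
\]
Full information revelation costs $\frac1{12}L(\frac16)+\frac12L(1)$, which is larger by $\frac1{36}$.
\end{proof}

\end{document}
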